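\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\title{A short proof of the tube-occupancy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $0 \leq s < d-1$, Orponen constructed a compact set $K \subset \R^{d}$ of positive and finite $s$-dimensional Hausdorff measure such that
\[ \calH^{s}(K \cap T) \leq Cw(T)^{s} \]
for every tube $T$, where $w(T)$ is the width of $T$. We give a short, self-contained proof of this theorem. A single first-moment estimate, for an energy of $k$-tuples of points, controls the tubes of all widths at once.
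\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d \geq 2$. By a \emph{tube} $T$ of \emph{width} $w(T) > 0$ we mean the set of points of $\R^{d}$ within distance $w(T)/2$ of a line, the \emph{axis} of $T$. A pair $(s,t) \in [0,d]^{2}$ is \emph{admissible} if some compact $K \subset \R^{d}$ with $0 < \calH^{s}(K) < \infty$ satisfies
\[ \sup_{T} \frac{\calH^{s}(K \cap T)}{w(T)^{t}} < \infty. \]
The problem of describing these pairs is due to Carbery \cite{Ca}, and it was solved in several stages.
\begin{itemize}
\item Projecting $K$ to a hyperplane shows that $t \leq \min\{s,d-1\}$ is necessary. Carbery \cite{Ca} proved that strict inequality is sufficient.
\item Work of Carbery, Soria and Vargas \cite{CSV} rules out $(d-1,d-1)$.
\item Shmerkin and Suomala \cite{SS} obtained the pairs $(s,d-1)$ with $s > d-1$.
\end{itemize}
Orponen \cite{Or} completed the picture with the following result.

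\begin{thm}\label{main}
If $0 \leq s < d-1$, then $(s,s)$ is admissible.
\end{thm}

Our aim is to prove Theorem \ref{main} more simply. The only other proof that we know is the original one. The later random Cantor sets of Chen \cite{Ch} yield the exponents $t < s$, but his estimates do not reach $t = s$.

Here is the idea. As in \cite{Or}, the set $K$ is a Cantor set, and the main task is to place the cubes of each generation so that no tube meets too many of them. In \cite{Or} this is done by sampling points at random and then deleting clusters, both from the cells of a grid and from tubes of each dyadic width in a certain range. Further estimates ensure that enough points survive in every cube.

We take one point from each cell of a grid and keep them all. To each $k$-tuple of points we assign a negative power of the width of the thinnest tube containing it. This function is integrable, so for some choice of the points its sum over all $k$-tuples is small. A crowded tube, whatever its width and position, would contribute too much to that sum. This is the content of Section \ref{lemmaSection}. In Section \ref{proofSection} we shrink each cell towards its point, and repeat. The argument needs no deletion, concentration inequality, net of tubes or union bound, and no hypothesis about tubes is passed from one generation to the next.

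The case $s = 0$ is settled by a single point. So fix $0 < s < d-1$, and put $\sigma := (s+d-1)/2$, so that $s < \sigma < d-1$. We write $A \lesssim B$ if $A \leq CB$ with $C$ depending only on $d$ and $s$. Cubes are closed, $|\cdot|$ is Lebesgue measure, and $\calH^{s}$ is defined through the sums $\sum \diam(E_{j})^{s}$. For a cube $Q$ and a tube $T$, the set $Q \cap T$ lies in a piece of $T$ of length $\diam(Q)$, and hence
\begin{equation}\label{volume}
|Q \cap T| \leq \diam(Q)\,w(T)^{d-1}.
\end{equation}

\section{Acknowledgements}

The Cantor scheme with rapidly decreasing scales, the intermediate grid, and the volume count in Section \ref{proofSection} come from \cite{Or}. Counting the random tuples that fit in a tube is also central there, and goes back to \cite{Ca} and to the work of Koml\'os, Pintz and Szemer\'edi \cite{KPS} on Heilbronn's problem. One random choice per grid cell is the device used in \cite{SS}. For a single width in the plane, Demeter and Zhang \cite[Section 2]{DZ} note that a random choice already gives bounded occupancy, if one gives up a small power in the number of points. Finally, our energy is modelled on the Riesz energies of potential theory; Gressman \cite{Gr} relates similar multilinear integrals, built from determinants, to the measure of ellipsoids. No result from these papers is used in the proof.

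\section{Main lemma}\label{lemmaSection}

\begin{lemma}\label{mainLemma}
Let $S_{1},\ldots,S_{N} \subset [0,1]^{d}$ be cubes with disjoint interiors and common volume $v > 0$. Then there are points $p_{i} \in S_{i}$ such that every tube $T$ satisfies
\[ \card\{i : p_{i} \in T\} \lesssim 1 + \frac{w(T)^{\sigma}}{v}. \]
\end{lemma}

\begin{proof}
Since $\sigma < d-1$, we can fix an integer $k = k(d,s) \geq 3$ with
\[ (k-2)(d-1) > k\sigma. \]
For $x_{1},\ldots,x_{k} \in [0,1]^{d}$, let $W(x_{1},\ldots,x_{k})$ be the infimum of the widths of the tubes containing all $k$ points. This is a continuous function on $[0,1]^{dk}$. We first check that $W^{-k\sigma}$ is integrable.

Suppose that $W(x_{1},\ldots,x_{k}) < w$, so that the points lie in a tube of width $w$. We may ignore the null set where two of them coincide. Order the points along the axis, and let $x_{a}$ be the first and $x_{b}$ the last. The segment $[x_{a},x_{b}]$ stays in the tube, so it meets the cross-section through each $x_{j}$, and this cross-section has diameter $w$. Thus the other $k-2$ points lie in the tube of width $2w$ whose axis passes through $x_{a}$ and $x_{b}$. There are fewer than $k^{2}$ choices of $(a,b)$, so Fubini's theorem and \eqref{volume} give $|\{W < w\}| \lesssim w^{(k-2)(d-1)}$. Also $|\{W < w\}| \leq 1$. By the choice of $k$,
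\[ I := \int_{[0,1]^{dk}} W^{-k\sigma} = k\sigma\int_{0}^{\infty} |\{W < w\}|\,w^{-k\sigma-1}\,dw \lesssim 1. \]

Now choose $p_{i} \in S_{i}$ uniformly and independently at random, and consider the energy
\[ \calE := \sum W(p_{i_{1}},\ldots,p_{i_{k}})^{-k\sigma}, \]
where the sum runs over ordered $k$-tuples of distinct indices. The boxes $S_{i_{1}} \times \cdots \times S_{i_{k}}$ have volume $v^{k}$ and disjoint interiors, so
\[ \E[\calE] = v^{-k}\sum \int_{S_{i_{1}} \times \cdots \times S_{i_{k}}} W^{-k\sigma} \leq v^{-k}I. \]
Fix points for which $\calE \leq v^{-k}I$. If a tube $T$ contains $p_{i}$ for $q > k$ indices $i$, then at least $(q-k)^{k}$ terms of $\calE$ are no smaller than $w(T)^{-k\sigma}$. Hence $(q-k)^{k}w(T)^{-k\sigma} \leq v^{-k}I$, that is, $q \leq k + I^{1/k}w(T)^{\sigma}/v$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofSection}

\subsection{The construction}
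We define finite families $\calQ_{n}$ of congruent cubes with disjoint interiors, and write $K_{n}$ for the union of $\calQ_{n}$. Start with $\calQ_{0} := \{[0,1]^{d}\}$. Given $\calQ_{n-1}$, cut each of its cubes into $M^{d}$ congruent subcubes, called \emph{cells}, where $M \geq 2$ is the least integer for which the diameter $\eta_{n}$ of the cells satisfies
\begin{equation}\label{fine}
\eta_{n}^{\sigma-s} \leq |K_{n-1}|.
\end{equation}
In particular $\eta_{n} \leq 1$. Let $\calS_{n}$ be the family of these cells, and put
\[ N_{n} := \card \calS_{n}, \qquad \ell_{n} := N_{n}^{-1/s}. \]
Each cell has volume $|K_{n-1}|/N_{n} \leq \eta_{n}^{d}$, so \eqref{fine} gives $\ell_{n}^{s} \leq \eta_{n}^{s+d-\sigma}$, and therefore $\ell_{n} \leq \eta_{n}$. Use Lemma \ref{mainLemma} to mark a point in each cell. Shrink each cell, by a homothety centred at its marked point, to a cube of diameter $\ell_{n}$. These $N_{n}$ cubes form $\calQ_{n}$. Each of them lies in its cell and contains the marked point. Note that $\eta_{n+1} \leq \ell_{n}/2 \leq \eta_{n}/2$, so $\eta_{n} \to 0$.

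Let $K := \bigcap_{n} K_{n}$. This set is compact, and it meets every cube of every $\calQ_{n}$.

\subsection{Counting cubes in a tube}
We claim that for every tube $T$, and all sufficiently large $m$ (depending on $T$),
\begin{equation}\label{count}
\frac{\card\{Q \in \calQ_{m} : Q \cap T \neq \emptyset\}}{N_{m}} \lesssim w(T)^{s}.
\end{equation}
Write $w := w(T)$. The claim is trivial if $w > \eta_{1}$, since $\eta_{1}$ depends only on $d$ and $s$. Otherwise choose $n \geq 1$ with $\eta_{n+1} < w \leq \eta_{n}$, and put $r := \max\{w,\ell_{n}\} \leq \eta_{n}$.

If a cube of $\calQ_{n}$ meets $T$, then its marked point lies in the coaxial tube of width $3r$. By Lemma \ref{mainLemma} with $v = |K_{n-1}|/N_{n}$, and then by \eqref{fine}, the proportion of cubes of $\calQ_{n}$ that meet $T$ is
\[ \lesssim \frac{1}{N_{n}} + \frac{r^{\sigma}}{|K_{n-1}|} \leq \ell_{n}^{s} + r^{s} \leq 2r^{s}. \]
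Next, the cells of $\calS_{n+1}$ that meet $T$ lie in the coaxial tube of width $3w$. By \eqref{volume}, among the cells into which any one cube of $\calQ_{n}$ is cut, they form a proportion
\[ \lesssim \min\{1,w/\ell_{n}\}^{d-1} = (w/r)^{d-1} \leq (w/r)^{s}. \]
Multiplying these bounds, we find that the proportion of all cells of $\calS_{n+1}$ that meet $T$ is $\lesssim w^{s}$. For $m > n$, every cell of $\calS_{n+1}$ contains the same number of cubes of $\calQ_{m}$, and \eqref{count} follows.

\subsection{Hausdorff measure}
Cover $K$ by the cubes of $\calQ_{m}$, and $K \cap T$ by those that meet $T$. Each cube has $\diam(Q)^{s} = 1/N_{m}$. Letting $m \to \infty$ and using \eqref{count}, we obtain
\[ \calH^{s}(K) \leq 1 \quad \text{and} \quad \calH^{s}(K \cap T) \lesssim w(T)^{s}. \]
Finally, consider any cover of $K$ by open balls $B_{j}$. By compactness we may assume that it is finite. Enclose each $B_{j}$ in a tube $T_{j}$ of width $\diam(B_{j})$. Every cube of $\calQ_{m}$ meets $K$, and hence meets some $T_{j}$. Summing \eqref{count} over $j$, for one large $m$, gives $1 \lesssim \sum_{j} \diam(B_{j})^{s}$. Therefore $\calH^{s}(K) > 0$, and Theorem \ref{main} is proved. \qed

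\section{Open problems}

\begin{itemize}
\item Of the two problems that close \cite{Or}, the existence question in dimension $d-1$ was answered by Chen \cite{Ch}. The other, due to Suomala, is whether the set in Theorem \ref{main} can be Ahlfors $s$-regular. Our construction does not decide this: a ball of radius $\eta_{n}$ meets boundedly many cubes of $\calQ_{n}$, so its intersection with $K$ has measure $\lesssim \ell_{n}^{s} = o(\eta_{n}^{s})$.
\item The points in Lemma \ref{mainLemma} are found by averaging. Can they be given by an explicit formula, for $\sigma$ arbitrarily close to $d-1$?
\end{itemize}

\end{document}
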